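\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Pab}{\mathcal P_{\alpha,\beta}(\mathbb R^d)}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dimH}{\dim_{\mathcal H}}

\begin{document}

\title[Sharpness of convolution bounds]{A short proof of the sharpness of convolution bounds for measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sanghyuk Lee and Sungchul Lee found the largest set of $L^p$--$L^q$ convolution estimates that follows from an $\alpha$-Frostman condition and $\beta/2$-Fourier decay. They also showed that this set is attained by one measure whose support has the least possible Hausdorff dimension. We give a short, self-contained proof of their theorem for all dimensions and all admissible $(\alpha,\beta)$. The extremal measure is obtained by multiplying a bump function by a sequence of periodic functions, and one construction serves in both the geometric and the nongeometric case. The same measure is extremal for the Mockenhaupt--Mitsis--Bak--Seeger restriction theorem.
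\end{abstract}

\maketitle

\section{Introduction}

A finite measure $\mu$ on $\R^d$ is called $L^p$-improving if
\begin{equation}\label{conv}
\|\mu*f\|_q\lesssim\|f\|_p
\end{equation}
for some $q>p$. The model singular example is surface measure on the sphere. For this measure, by the work of Strichartz \cite{Strichartz} and Littman \cite{Littman}, \eqref{conv} holds exactly when $(1/p,1/q)$ belongs to the closed triangle spanned by $(0,0)$, $(1,1)$, and $(\frac d{d+1},\frac1{d+1})$. The positive part of this result uses only two properties of the sphere, and both make sense for fractal measures.

\subsubsection*{Convolution with general measures}
Let $\Pab$ be the class of compactly supported Borel probability measures on $\R^d$ such that
\begin{align}
\mu(B(x,r))&\lesssim r^\alpha, && x\in\R^d,\ 0<r<1,\label{frostman}\\
|\widehat\mu(\xi)|&\lesssim|\xi|^{-\beta/2}, && \xi\in\R^d.\label{fourier}
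\end{align}
As in \cite{LeeLee}, we assume throughout that
\[
\alpha,\beta\in(0,d),\qquad \beta\le2\alpha .
\]
The last inequality costs nothing, because \eqref{fourier} implies \eqref{frostman} with exponent $\beta/2$ \cite{Mitsis}.

\begin{defn}
Consider the points
\[
C=\Big(\frac{d-\alpha+\beta}{2d-2\alpha+\beta},\frac{d-\alpha}{2d-2\alpha+\beta}\Big),\quad
D=\Big(\frac{d+\beta}{2d},\frac12\Big),\quad
D'=\Big(\frac12,\frac{d-\beta}{2d}\Big).
\]
We write $\Delta_{\alpha,\beta}$ for the convex hull of $(0,0)$, $(1,1)$, $C$, and $\mathrm{Pent}_{\alpha,\beta}$ for the convex hull of $(0,0)$, $(1,1)$, $C$, $D$, $D'$. The type set $\mathfrak T(\mu)$ consists of the points $(1/p,1/q)\in[0,1]^2$ for which \eqref{conv} holds. The universal type set $\mathfrak U_{\alpha,\beta}$ is the intersection of the sets $\mathfrak T(\mu)$ over all $\mu\in\Pab$.
\end{defn}

The following estimates come from standard Littlewood--Paley theory; see \cite[Theorem 1.3]{LeeLee} and, for the triangle, \cite[Lemma 4.1]{HW}. We include the proof.

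\begin{thm}\label{suff}
If $\mu\in\Pab$, then $\Delta_{\alpha,\beta}\subset\mathrm{Pent}_{\alpha,\beta}\subset\mathfrak T(\mu)$.
\end{thm}

\subsection{The optimal universal type set}
Every $\mu\in\Pab$ satisfies
\begin{equation}\label{dimlower}
\dimH(\supp\mu)\ge\max\{\alpha,\beta\}.
\end{equation}
Indeed, \eqref{frostman} allows us to apply the mass distribution principle, and \eqref{fourier} makes the $s$-energy of $\mu$ finite for $0<s<\beta$; see \cite[Chapter 8]{Wolff}. Lee and Lee \cite[Theorems 1.4 and 1.7]{LeeLee} proved that Theorem \ref{suff} is sharp even for measures with equality in \eqref{dimlower}. Our purpose is to give a simpler proof of their result, which reads as follows.

\begin{thm}\label{main}
There is $\mu\in\Pab$ with $\dimH(\supp\mu)=\max\{\alpha,\beta\}$ such that
\[
\mathfrak T(\mu)=\mathfrak U_{\alpha,\beta}=
\begin{cases}
\Delta_{\alpha,\beta} & \text{if $\beta\le\alpha$ (the geometric case)},\\
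\mathrm{Pent}_{\alpha,\beta} & \text{if $\alpha<\beta$ (the nongeometric case)}.
\end{cases}
\]
\end{thm}

All the obstructions that we need have the same form. A mass $\delta^a$ is divided equally among about $\delta^{-b-c}$ balls of radius $\delta$. Their centers lie on about $\delta^{-c}$ random translates of a lattice of density $\delta^{-b}$. Each ball then has mass about $\delta^{a+b+c}$, and square root cancellation gives Fourier coefficients of size about $\delta^{a+c/2}$. This suggests the next definition.

\begin{defn}
A triple $(a,b,c)$ of nonnegative numbers is \emph{admissible} if
\begin{equation}\label{adm}
a+b+c\ge\alpha,\qquad 2a+c\ge\beta,\qquad b+c<d.
\end{equation}
\end{defn}

The key point is that all these obstructions can be placed in one measure.

\begin{prop}\label{key}
Given finitely many admissible triples, there is $\mu\in\Pab$ with the following properties for each given triple $(a,b,c)$.
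\begin{enumerate}
\item[(i)] Along some sequence $\delta\to0$ there are compact sets $E=E_\delta$ and bounded open sets $U=U_\delta$ such that
\[
\mu(E)\gtrsim\delta^a,\qquad |U|=\delta^{d-b+o(1)},\qquad |E+U|\le\delta^{d-b-c+o(1)}.
\]
\item[(ii)] If $a=0$, then $\dimH(\supp\mu)\le b+c$.
\end{enumerate}
\end{prop}

We apply this with the three triples
\begin{equation}\label{triples}
\begin{aligned}
\tau_1&=\big(0,\ (\alpha-\beta)_+,\ \beta\big),\\
\tau_2&=\big((\beta-\alpha)_+,\ (\alpha-\beta)_+,\ \min\{\beta,2\alpha-\beta\}\big),\\
\tau_3&=\big(\beta/2,\ \alpha-\beta/2,\ 0\big).
\end{aligned}
\end{equation}
Each is admissible and satisfies $2a+c=\beta$. In the geometric case $\tau_1=\tau_2$. The triple $\tau_3$ plays no role in Theorem \ref{main}; it is included for the next application.

\subsection{\texorpdfstring{Sharpness of the $L^2$ restriction estimate}{Sharpness of the L2 restriction estimate}}
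For $1\le p,q\le\infty$, consider the inequality
\begin{equation}\label{res}
\|\widehat{f\,d\mu}\|_{L^q(\R^d)}\lesssim\|f\|_{L^p(\mu)}.
\end{equation}
The theorem of Mockenhaupt \cite{Mockenhaupt}, Mitsis \cite{Mitsis}, and Bak--Seeger \cite{BS} states that \eqref{res} holds for every $\mu\in\Pab$ when $p=2$ and $q\ge q_*:=(4d-4\alpha+2\beta)/\beta$. Sharpness of $q_*$ was proved in various ranges by Hambrook--\L aba \cite{HL}, Chen \cite{Chen}, and Li--Liu \cite{LiLiu}, among others, and in full by Fraser--Hambrook--Ryou \cite{FHR}. In \cite[Theorems 1.10 and 1.11]{LeeLee}, further constructions give one measure for which all $q<q_*$ fail, in every dimension. Here no further construction is required.

\begin{thm}\label{thm:res}
The measure in Theorem \ref{main} can be chosen so that \eqref{res} implies
\begin{equation}\label{rescond}
\frac{(\beta-\alpha)_+}{p}+\frac{d-(\alpha-\beta)_+}{q}\le\frac\beta2,
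\qquad
q\ge\frac{2d-2\alpha+\beta}{\beta}\,p'.
\end{equation}
In particular, for this measure and $p=2$, \eqref{res} holds if and only if $q\ge q_*$.
\end{thm}

Dropping the first term in \eqref{rescond} gives the conditions in \cite[Theorem 1.11]{LeeLee}.

\subsubsection*{Relation to earlier work}
The measures in \cite{LeeLee} are built on random trees and are controlled at every scale. This requires a higher-order refinement identity, conditional concentration estimates, and two sampling lemmas, one of them proved by network flows. The geometric and nongeometric cases also need separate constructions. We work only at a sparse sequence of scales. At each step the density built so far is a fixed smooth function, and the next scale is as small as we please. The proof thus reduces to one approximation lemma (Lemma \ref{approx}) and one identity (see \eqref{identity}). In exchange, we do not obtain the near Ahlfors--David regularity statements of \cite{LeeLee}, which are not part of Theorems \ref{main} and \ref{thm:res}.

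The ingredients have the following sources. Products of periodic functions at sparse scales go back to Kaufman \cite{Kaufman}. Closest to our construction is the work of K\"orner \cite{Korner} and Chen--Seeger \cite[Section 2]{CS}, where a smooth density is multiplied by a periodized sum of random bumps in order to produce Salem measures. Inserting an arithmetic piece of small mass is the idea of \cite{HL}, and it is combined with Kaufman's method in \cite{FHR,LiLiu}. The configurations described by \eqref{triples} are single-scale versions of examples in \cite{LeeLee}: the sum of an arithmetic and a random set, the heavy core, and the weighted lattice. Choosing one random point in each cube of a grid is the familiar jittered sampling; see \cite[Lemma 2.1]{Zhou} for a recent use. What we add is the observation that one family of periodic factors realizes all these configurations, and that the Frostman bound for these factors needs no probability.

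\subsubsection*{Organization}
Section \ref{sec:conv} contains the proof of Theorem \ref{suff} and the deduction of Theorem \ref{main} from Proposition \ref{key}. The proposition is proved in Section \ref{sec:constr}, and Theorem \ref{thm:res} in Section \ref{sec:res}.

\subsection*{Notation}
We use $\widehat f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\,dx$ and $t_+=\max\{t,0\}$. The ball $B(x,r)$ is open, and $|E|$ is the Lebesgue measure of $E$. Implicit constants never depend on $\delta$, and $o(1)$ refers to $\delta\to0$.

\section{Sharpness of convolution bounds: Proofs of Theorems \ref{suff} and \ref{main}}\label{sec:conv}

For a probability measure $\mu$, the set $\mathfrak T(\mu)$ contains the diagonal and is convex by the Riesz--Thorin theorem. It is also invariant under the reflection
\begin{equation}\label{dual}
(1/p,1/q)\mapsto(1/q',1/p').
\end{equation}
Indeed, \eqref{conv} is equivalent to $\int(\mu*f)g\lesssim\|f\|_p\|g\|_{q'}$ for $f,g\ge0$, and this integral does not change when $(f,g)$ is replaced by $(g(-\,\cdot),f(-\,\cdot))$. The reflection fixes $C$ and exchanges $D$ with $D'$.

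\subsection{Proof of Theorem \ref{suff}}
It is enough to show that $C,D\in\mathfrak T(\mu)$. Let $(P_j)_{j\ge0}$ be the usual inhomogeneous Littlewood--Paley projections, and put $\mu_j=P_j\mu$. Condition \eqref{frostman}, summed over dyadic annuli, gives
\[
|\mu_j(x)|\lesssim2^{jd}\int(1+2^j|x-y|)^{-d-1}\,d\mu(y)\lesssim2^{j(d-\alpha)}.
\]
Condition \eqref{fourier} gives $\|\widehat{\mu_j}\|_\infty\lesssim2^{-j\beta/2}$, and hence $\|\mu_j\|_2\lesssim2^{j(d-\beta)/2}$. So the operator $T_jf=\mu_j*f$ satisfies
\[
\|T_j\|_{1\to\infty}\lesssim2^{j(d-\alpha)},\qquad
\|T_j\|_{1\to2}\lesssim2^{j(d-\beta)/2},\qquad
\|T_j\|_{2\to2}\lesssim2^{-j\beta/2}.
\]
Interpolate the first bound with the third, giving the first the weight $\beta/(2d-2\alpha+\beta)$. Likewise interpolate the second with the third, giving the second the weight $\beta/d$. We get $\|T_j\|_{p\to q}\lesssim1$ at $(1/p,1/q)=C$ and $D$, respectively.

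At both points $1<p\le2\le q<\infty$. Let $\widetilde P_j=P_{j-1}+P_j+P_{j+1}$, with $P_{-1}=0$, so that $P_j(\mu*f)=T_j\widetilde P_jf$. The Littlewood--Paley and Minkowski inequalities now yield
\[
\|\mu*f\|_q\lesssim\Big(\sum_j\|T_j\widetilde P_jf\|_q^2\Big)^{1/2}
\lesssim\Big(\sum_j\|\widetilde P_jf\|_p^2\Big)^{1/2}\lesssim\|f\|_p.
\]
This proves the theorem. \qed

\subsection{Proof of Theorem \ref{main}}
Let $\mu$ be the measure given by Proposition \ref{key} for the triples \eqref{triples}. Part (ii) for $\tau_1$ and \eqref{dimlower} show that $\dimH(\supp\mu)=\max\{\alpha,\beta\}$. By Theorem \ref{suff},
\[
\Delta_{\alpha,\beta}\subset\mathrm{Pent}_{\alpha,\beta}\subset\mathfrak U_{\alpha,\beta}\subset\mathfrak T(\mu).
\]
It remains to show that each $(1/p,1/q)\in\mathfrak T(\mu)$ lies in the asserted polygon. By the symmetry \eqref{dual}, we may assume that $1/p+1/q\le1$.

Let $E$ be compact and let $U$ be nonempty, bounded, and open. Since $y+U\subset E+U$ for $y\in E$, Fubini's theorem gives
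\begin{equation}\label{identity}
\int_{E+U}(\one_E\mu)*\one_U\,dx=\mu(E)\,|U|.
\end{equation}
By H\"older's inequality and \eqref{dual}, the left side is at most
\[
|E+U|^{1/p}\|\mu*\one_U\|_{p'}\lesssim|E+U|^{1/p}|U|^{1/q'}.
\]
Hence
\[
\mu(E)\,|U|^{1/q}\lesssim|E+U|^{1/p}.
\]
Taking $E=\supp\mu$ and $U=B(0,R)$ with $R\to\infty$, we find that $1/q\le1/p$. Taking the sets from Proposition \ref{key} and letting $\delta\to0$, we find that
\begin{equation}\label{necessary}
a+\frac{d-b}{q}\ge\frac{d-b-c}{p}
\end{equation}
for each triple in \eqref{triples}. Write $O=(0,0)$ and $H=(\frac12,\frac12)$, and note that $C$ lies on the line $1/p+1/q=1$, to the right of $H$.

\subsubsection*{Geometric case}
For $\tau_1=(0,\alpha-\beta,\beta)$, \eqref{necessary} reads $(d-\alpha+\beta)/q\ge(d-\alpha)/p$. Thus our point is on or above the line $OC$. It therefore belongs to the triangle $OCH$, which is contained in $\Delta_{\alpha,\beta}$.

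\subsubsection*{Nongeometric case}
For $\tau_1=(0,0,\beta)$ and $\tau_2=(\beta-\alpha,0,2\alpha-\beta)$, \eqref{necessary} reads
\[
\frac dq\ge\frac{d-\beta}p,\qquad \beta-\alpha+\frac dq\ge\frac{d-2\alpha+\beta}{p}.
\]
The first is an equality at $O$ and $D'$, and the second at $D'$ and $C$. If $1/p\le1/2$, the first inequality places our point in the triangle $OD'H$. If $1/p\ge1/2$, the second places it in the triangle $HD'C$. Both triangles are contained in $\mathrm{Pent}_{\alpha,\beta}$. \qed

\section{Construction of the measure}\label{sec:constr}

In this section we prove Proposition \ref{key}. We first define the periodic factors, then show that multiplication by one of them is a small perturbation, and finally iterate.

\subsection{Setup}
Randomness enters only through the following lemma, whose proof is given in Section \ref{sec:sampling}.

\begin{lem}\label{sampling}
For each integer $m\ge1$ there is a set $Z_m\subset[0,1)^d$, with exactly one point in each of the $m^d$ half-open grid cubes of side $1/m$, such that
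\[
S_m(k):=m^{-d}\sum_{z\in Z_m}e^{-2\pi ik\cdot z}
\]
satisfies $|S_m(k)|\lesssim_d m^{-d/2}\sqrt{\log(2+|k|)}$ for all $k\in\Z^d\setminus\{0\}$.
\end{lem}

Fix an admissible triple $(a,b,c)$. For small $\delta>0$ put
\[
L=\log(1/\delta),\qquad Q=L\delta^{-b/d},\qquad m=\lceil L^2\delta^{-c/d}\rceil,\qquad M=Qm.
\]
Then $Q\to\infty$ and $M^d=\delta^{-b-c+o(1)}$. Since $b+c<d$, we may assume that $L\ge1$ and $M\delta\le1/2$. Define
\[
\Lambda=Q^{-1}\Z^d,\qquad Y=Q^{-1}(Z_m+\Z^d).
\]
We have $Y+\Lambda=Y$. Moreover, $Y$ has one point in each cube of the grid $M^{-1}\Z^d$, so
\begin{equation}\label{count}
\#\big(Y\cap B(x,r)\big)\lesssim1+(Mr)^d.
\end{equation}
The sets required in Proposition \ref{key} will be
\[
E_\delta=\overline{B(0,1)}\cap\bigcup_{y\in Y}\overline{B(y,\delta)},\qquad
U_\delta=\bigcup_{z\in\Lambda\cap B(0,1)}B(z,\delta).
\]
The balls forming $U_\delta$ are disjoint. Because $Y+\Lambda=Y$, the set $E_\delta+U_\delta$ is covered by the balls $B(y,2\delta)$ with $y\in Y\cap B(0,3)$. Therefore
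\begin{equation}\label{sizes}
|U_\delta|\sim(Q\delta)^d=\delta^{d-b+o(1)},\qquad
|E_\delta+U_\delta|\lesssim(M\delta)^d=\delta^{d-b-c+o(1)}.
\end{equation}

Fix a nonnegative $\varphi\in C_c^\infty(B(0,1))$ with $\int\varphi=1$, and let
\[
h_\delta(x)=M^{-d}\sum_{y\in Y}\delta^{-d}\varphi\Big(\frac{x-y}\delta\Big),\qquad
g_\delta=1-\delta^a+\delta^ah_\delta.
\]
These functions are smooth, nonnegative, and $\Lambda$-periodic. Each \emph{cell} $z+[0,1/Q)^d$, $z\in\Lambda$, contains $m^d$ points of $Y$. Hence $h_\delta$ has mean $1$ on every cell, and its Fourier series is
\begin{equation}\label{series}
h_\delta(x)=1+\sum_{k\in\Z^d\setminus\{0\}}S_m(k)\,\widehat\varphi(\delta Qk)\,e^{2\pi iQk\cdot x}.
\end{equation}

\subsection{The approximation lemma}
We measure \eqref{frostman} and \eqref{fourier} together by the norm
\[
\|f\|_*=\sup_{\xi\in\R^d}(1+|\xi|)^{\beta/2}|\widehat f(\xi)|
+\sup_{x\in\R^d,\ 0<r<1}r^{-\alpha}\Big|\int_{B(x,r)}f\Big|,
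\]
which is finite on $C_c^\infty(\R^d)$.

\begin{lem}\label{approx}
Let $f\in C_c^\infty(\R^d)$ be real-valued. As $\delta\to0$,
\begin{enumerate}
\item[(i)] $\int_Kfh_\delta\to\int_Kf$ for every compact set $K$ with $|\partial K|=0$;
\item[(ii)] $\|fg_\delta-f\|_*\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Constants in this proof may depend on $f$. Let $F$ be a bounded real Borel function of compact support. Since $h_\delta\ge0$ has mean $1$ on each cell $I$, both $\int_IFh_\delta$ and $\int_IF$ lie between $|I|\inf_IF$ and $|I|\sup_IF$. Thus
\begin{equation}\label{darboux}
\Big|\int F\,(h_\delta-1)\Big|\le Q^{-d}\sum_I\Big(\sup_IF-\inf_IF\Big).
\end{equation}
The right side tends to $0$ when $F$ is Riemann integrable. This proves (i). For (ii) we write $fg_\delta-f=\delta^af\,(h_\delta-1)$ and treat the two parts of the norm in turn.

\smallskip
\noindent\emph{Frostman bound.}
Let $B$ be a ball of radius $r<1$. Suppose first that $r\ge1/Q$, and apply \eqref{darboux} to $F=f\one_B$. There are $O((Qr)^d)$ cells inside $B$, and on each of them $F$ oscillates by $O(1/Q)$. There are $O((Qr)^{d-1})$ cells meeting $\partial B$, and on each of them $F$ oscillates by $O(1)$. With $\kappa=\min\{1,d-\alpha\}>0$, we obtain
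\[
\Big|\int_Bf\,(h_\delta-1)\Big|\lesssim r^d(Qr)^{-1}\le r^d(Qr)^{-\kappa}\le Q^{-\kappa}r^\alpha.
\]
Now suppose that $r<1/Q$. By \eqref{count} and $\delta\le1/M$, the ball meets $O(1+(Mr)^d)$ of the bumps that form $h_\delta$. Each contributes $O(M^{-d}\min\{1,(r/\delta)^d\})$ to $\int_Bh_\delta$, and $\min\{1,(r/\delta)^d\}\le(r/\delta)^\alpha$. Hence
\[
\delta^a\Big|\int_Bf\,(h_\delta-1)\Big|\lesssim r^d+\delta^aM^{-d}(r/\delta)^\alpha
\le\big(Q^{\alpha-d}+L^{-3d}\delta^{a+b+c-\alpha}\big)r^\alpha.
\]
Since $a+b+c\ge\alpha$, in both cases $|\int_B(fg_\delta-f)|=o(1)\,r^\alpha$, uniformly in $B$.

\smallskip
\noindent\emph{Fourier decay.}
Let $\eta=Qk$ with $k\in\Z^d\setminus\{0\}$, and let $c_\eta=\delta^aS_m(k)\widehat\varphi(\delta\eta)$. We have
\[
1+|\eta|\le\delta^{-1}(1+|\delta\eta|),\qquad
\log(2+|k|)\le\log(2+|\eta|)\lesssim L\,(1+|\delta\eta|).
\]
The rapid decay of $\widehat\varphi$ absorbs the powers of $1+|\delta\eta|$. So Lemma \ref{sampling} and $2a+c\ge\beta$ give
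\[
(1+|\eta|)^{\beta/2}|c_\eta|\lesssim\delta^{a-\beta/2}m^{-d/2}L^{1/2}
\le\delta^{a+c/2-\beta/2}L^{1/2-d}\le L^{-1/2}.
\]
By \eqref{series}, the Fourier transform of $fg_\delta-f$ is $\sum_{\eta\in Q\Z^d\setminus\{0\}}c_\eta\widehat f(\xi-\eta)$. Using $1+|\xi|\le(1+|\eta|)(1+|\xi-\eta|)$, we conclude that
\[
(1+|\xi|)^{\beta/2}\big|(fg_\delta-f)^\wedge(\xi)\big|
\lesssim L^{-1/2}\sum_{\eta\in Q\Z^d}(1+|\xi-\eta|)^{\beta/2}|\widehat f(\xi-\eta)|
\lesssim L^{-1/2}
\]
uniformly in $\xi$, because $\widehat f$ is a Schwartz function and $Q\ge1$. This proves (ii).
\end{proof}

\subsection{Proof of Proposition \ref{key}}
List the given triples in a sequence $(a_n,b_n,c_n)_{n\ge1}$ in which each appears infinitely often. Put
\[
f_0=\varphi,\qquad K_0=\overline{B(0,1)},\qquad w_0=1,\qquad A=\|\varphi\|_*+1.
\]
For $n\ge1$ we choose $\delta_n<1/n$ and, using the $n$th triple, define
\[
f_n=f_{n-1}g_{\delta_n},\qquad K_n=E_{\delta_n},\qquad w_n=\delta_n^{a_n}.
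\]
Each $f_n$ is then smooth, nonnegative, and supported in $K_0$, and each $K_n$ is compact with $|\partial K_n|=0$. We claim that the $\delta_n$ can be chosen so that, for all $n\ge0$,
\begin{equation}\label{induct}
\|f_n\|_*<A,\qquad \int_{K_j}f_n>\frac{w_j}2\quad(0\le j\le n).
\end{equation}
This is clear for $n=0$. Suppose that it holds for $n-1$. These are finitely many strict inequalities, so by Lemma \ref{approx} they remain true for $f_{n-1}g_\delta$ when $\delta$ is small. For the new inequality, note that $f_{n-1}h_\delta$ is supported in $E_\delta$. Hence, for small $\delta$,
\[
\int_{E_\delta}f_{n-1}g_\delta\ge\delta^{a_n}\int_{K_0}f_{n-1}h_\delta
=\delta^{a_n}\Big(\int_{K_0}f_{n-1}+o(1)\Big)>\frac{\delta^{a_n}}2.
\]
Any sufficiently small $\delta$ can therefore serve as $\delta_n$, and the claim follows.

Since $\int f_n=\widehat{f_n}(0)<A$, a subsequence of the measures $f_n\,dx$ converges weakly to a measure $\nu$ on $K_0$. Along this subsequence the Fourier transforms converge pointwise. Also, $\nu(G)\le\liminf\int_Gf_n$ for open $G$, and $\nu(K)\ge\limsup\int_Kf_n$ for compact $K$. Thus \eqref{induct} gives
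\[
|\widehat\nu(\xi)|\le A(1+|\xi|)^{-\beta/2},\qquad
\nu(B(x,r))\le Ar^\alpha\ \ (r<1),\qquad
\nu(K_j)\ge w_j/2\ \ (j\ge0).
\]
In particular $\nu\ne0$, and $\mu=\nu/\nu(K_0)$ belongs to $\Pab$. The lower bound for $\nu(K_j)$ and \eqref{sizes} prove (i).

If $a_n=0$, then $f_n=f_{n-1}h_{\delta_n}$ is supported in $K_n$. So are all later functions of the sequence, and so is $\mu$. By \eqref{count}, $K_n$ is covered by $\delta_n^{-b_n-c_n+o(1)}$ closed balls of radius $\delta_n$. As each triple appears infinitely often, (ii) follows. \qed

\subsection{Proof of Lemma \ref{sampling}}\label{sec:sampling}
We use Hoeffding's inequality \cite{Hoeffding}: the average of $N$ independent random variables with values in $[-1,1]$ differs from its expectation by at least $t$ with probability at most $2e^{-Nt^2/2}$.

Choose one point uniformly at random from each of the $m^d$ cubes, independently. For $k\in\Z^d\setminus\{0\}$,
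\[
\mathbb E\,S_m(k)=\int_{[0,1)^d}e^{-2\pi ik\cdot x}\,dx=0.
\]
Applying Hoeffding's inequality to the real and imaginary parts, we get
\[
\mathbb P\Big(|S_m(k)|\ge\lambda\,m^{-d/2}\sqrt{\log(2+|k|)}\Big)\le4(2+|k|)^{-\lambda^2/4}.
\]
If $\lambda=\lambda(d)$ is large, the sum of the right side over $k\ne0$ is less than $1$. So some choice of the points works for all $k\neq0$ at once. \qed

\section{Restriction: Proof of Theorem \ref{thm:res}}\label{sec:res}

Let $\mu$ be the measure used in Section \ref{sec:conv}, and assume \eqref{res}. Suppose first that $q\ge2$, and define $s\in[2,\infty]$ by $1/s=1/2-1/q$. Take $E$ and $U$ from Proposition \ref{key}. We apply to \eqref{identity} the Cauchy--Schwarz inequality, Plancherel's theorem, and H\"older's inequality. Then we use \eqref{res} with $f=\one_E$ and the Hausdorff--Young inequality. This gives
\[
\mu(E)|U|\le|E+U|^{1/2}\,\|\widehat{\one_E\,d\mu}\|_q\,\|\widehat{\one_U}\|_s
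\lesssim|E+U|^{1/2}\mu(E)^{1/p}|U|^{1/2+1/q}.
\]
Letting $\delta\to0$, we obtain $a/p'+(d-b)(1/2-1/q)\ge(d-b-c)/2$. Since $2a+c=\beta$ for the triples \eqref{triples}, this is
\[
\frac ap+\frac{d-b}q\le\frac\beta2.
\]
For $\tau_2$ and $\tau_3$ these are the two conditions in \eqref{rescond}.

The first condition fails at $q=2$, because $\max\{\alpha,\beta\}<d$. This also excludes $q<2$: in that case \eqref{res} and the trivial bound $\|\widehat{f\,d\mu}\|_\infty\le\|f\|_{L^p(\mu)}$ would imply \eqref{res} for $q=2$. Finally, when $p=2$ the second condition says that $q\ge q_*$, and this is sufficient by the Mockenhaupt--Mitsis--Bak--Seeger theorem. \qed

\begin{rem}
The same measure also has the singular convolution powers found in \cite[Corollary 1.17]{LeeLee}. At the scales $\delta$ assigned to $\tau_1$, its support lies within $\delta$ of $m^d$ cosets of $\Lambda$. Hence $\supp\mu^{*k}$ lies within $k\delta$ of at most $m^{kd}$ cosets, and it is covered by $O_k(Q^dm^{kd})$ closed balls of radius $k\delta$. It follows that
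\[
\dimH(\supp\mu^{*k})\le\max\{\alpha,\beta\}+(k-1)\beta,
\]
so $\mu^{*k}$ is singular whenever the right side is less than $d$.
\end{rem}

\end{document}
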